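\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spla}{Splay}

\title{Splayed divisors and logarithmic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the characterizations of splayed
divisors due to Aluffi and Faber, in terms of singularity subschemes,
logarithmic derivations, and logarithmic differentials. The coordinates that
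separate the two divisors are obtained by composing two families of flows in
the two possible orders, and keeping one block of coordinates from each of the
resulting charts. The only analytic tools are the existence of local flows and
the inverse function theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $D_1$ and $D_2$ be reduced divisors without common components in a complex
manifold $V$, meeting at a point $p$. They are called {\em splayed\/} at $p$ if
there are analytic coordinates $(x,y)$ in which $D_1$ has an equation involving
only $x$, and $D_2$ an equation involving only $y$. Faber \cite{F} proposed
this as a notion of transversality for singular divisors, and proved that it is
equivalent to
\begin{equation}\label{eq:span}
\Der_{V,p}(-\log D_1)+\Der_{V,p}(-\log D_2)=\Der_{V,p}\quad.
\end{equation}
The main theorem of Aluffi and Faber in \cite{AF} characterizes splayedness by
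a Leibniz rule for the ideals of the singularity subschemes, or equivalently by
the surjectivity of a natural map of quotients of $\Der_{V,p}$ (\cite{AF},
Theorems~2.2 and~2.4, Corollaries~2.6 and~2.7). A companion result treats
logarithmic differentials (\cite{AF}, Theorem~2.12).

In all these statements the difficulty is to produce the coordinates. For this,
\cite{AF} quotes Faber's criterion (\cite{F}, Proposition~3.10, cited in
\cite{AF} as Proposition~15). Her proof has four steps. Saito's triviality
lemma is applied repeatedly, to write $D_1$ in as few variables as possible.
Generators of $\Der_{V,p}(-\log D_1)$ are described in these variables. An
inclusion between ideals of partial derivatives of the equation of $D_2$ is
deduced by Nakayama's lemma. Finally, the triviality lemma is applied in a form
that fixes some of the coordinates, so as to straighten $D_2$ without
disturbing $D_1$. The direct approach to the Leibniz rule in \cite{F},
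Lemma~3.2, has the same reduction at the start and the same last two steps.
These are the only earlier proofs we know.

In this note we replace the four steps, and the triviality lemma on which they
rest, by one construction (Proposition~\ref{prop:flows}). By \eqref{eq:span}
there is a frame made of vector fields tangent to $D_2$ and vector fields
tangent to $D_1$. Their flows give maps $A_s$ preserving $D_2$ and maps $B_t$
preserving $D_1$. Each point $q$ near $p$ can be reached from $p$ in either
order:
\[
q=B_{y'}A_x\,p=A_{x'}B_y\,p\quad.
\]
The first expression shows that $x$ alone decides whether $q\in D_1$, and the
second that $y$ alone decides whether $q\in D_2$. The required coordinates are
$(x,y)$. The two divisors are straightened independently, so neither operation
has to respect the outcome of the other.

The theorem of Aluffi and Faber then follows in a few lines
(Theorem~\ref{thm:main}). The algebra here is a condensed form of theirs, and
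does without Seidenberg's theorem. We also recover the statement on logarithmic
differentials (Theorem~\ref{thm:forms}), without using Saito's duality between
logarithmic forms and derivations.

The ingredients of the construction are classical. Integrating a tangent vector
field in order to split off a smooth factor is the idea behind Rossi's theorem
\cite{R}, the triviality lemma \cite{S}, and the splitting theorem for singular
foliations (see \cite{LLR}, \S1.7.3). Compositions of flows are familiar as
`coordinates of the second kind', and combining two submersions into a chart is
the usual way to straighten two complementary nonsingular foliations. Our
contribution is to observe that these devices, used symmetrically, give the
whole criterion at once.

The local results are proved in \S\ref{sec:splay}. Their global form, and the
resulting formula for Chern classes, are given in \S\ref{sec:global}. We do not
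discuss the identity for Chern-Schwartz-MacPherson classes conjectured in
\cite{AF}, \S3, which was proved for divisors in \cite{AF2} and in general by
Sch\"urmann \cite{Sch}.

\section{Splayedness}\label{sec:splay}

\subsection{}
Let $V$ be a complex manifold of dimension $n$, let $p\in D_1\cap D_2$, and put
$D=D_1\cup D_2$. We write $\cO$ for the ring of holomorphic germs at $p$, which
is a unique factorization domain. We write $\Omega$ for the module of germs of
holomorphic $1$-forms, and $\Theta=\Der_{V,p}=\Hom_\cO(\Omega,\cO)$ for the
module of germs of vector fields. For $0\ne f\in\cO$, set
\begin{align*}
J_f&=\{\delta f : \delta\in\Theta\}\quad,\qquad J'_f=J_f+(f)\quad,\\
\Theta_f&=\{\delta\in\Theta : \delta f\in (f)\}\quad,\\
\Omega_f&=\{\text{meromorphic $1$-forms }\omega :
\text{$f\omega$ and $df\wedge\omega$ are holomorphic}\}\quad.
\end{align*}
Thus $J_f$ is the Jacobian ideal, and $J'_f$ defines the singularity subscheme.
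Multiplying $f$ by a unit does not change $J'_f$, $\Theta_f$, or $\Omega_f$.

Let $g$ and $h$ be equations for $D_1$ and $D_2$ at $p$; they are assumed to be
reduced and without common factors. Then $\Theta_g$, $\Theta_h$, $\Theta_{gh}$
are the modules of logarithmic derivations along $D_1$, $D_2$, $D$, and
$\Omega_g$, $\Omega_h$, $\Omega_{gh}$ are the corresponding modules of
logarithmic $1$-forms (\cite{S}). The divisors are {\em splayed at $p$\/} if
there are coordinates $(x_1,\dots,x_k,y_1,\dots,y_{n-k})$ centered at $p$, with
$0<k<n$, such that $g$ is a unit times a function of $x$, and $h$ is a unit
times a function of $y$.

\subsection{}
We denote by $e^{t\delta}$ the local flow of $\delta\in\Theta$. The point
$e^{t\delta}q$ depends holomorphically on $(t,q)$ near $(0,p)\in\Cbb\times V$.
If $\delta f=af$, then along each integral curve $f$ satisfies the linear
equation $\dot f=af$, and therefore
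\begin{equation}\label{eq:flow}
f(e^{t\delta}q)=\exp\left(\int_0^t a(e^{\tau\delta}q)\,d\tau\right) f(q)\quad.
\end{equation}
So the flow of an element of $\Theta_f$ multiplies $f$ by a unit. This is all
we need in order to prove Faber's criterion.

\begin{prop}\label{prop:flows}
The divisors $D_1$ and $D_2$ are splayed at $p$ if and only if
$\Theta_g+\Theta_h=\Theta$.
\end{prop}

\begin{proof}
If the divisors are splayed, then $\partial_{y_j}\in\Theta_g$ and
$\partial_{x_i}\in\Theta_h$, and these fields generate $\Theta$.

Conversely, assume $\Theta_g+\Theta_h=\Theta$. Choose
$\xi_1,\dots,\xi_k\in\Theta_h$ and $\eta_1,\dots,\eta_{n-k}\in\Theta_g$ whose
values at $p$ form a basis of $T_pV$, and put
\[
A_s=e^{s_1\xi_1}\circ\cdots\circ e^{s_k\xi_k}\quad,\qquad
B_t=e^{t_1\eta_1}\circ\cdots\circ e^{t_{n-k}\eta_{n-k}}\quad.
\]
By \eqref{eq:flow} there are holomorphic units $u$, $v$ such that
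\begin{equation}\label{eq:units}
g(B_t\,q)=u(t,q)\,g(q)\quad,\qquad h(A_s\,q)=v(s,q)\,h(q)\quad.
\end{equation}
The two maps $(\Cbb^n,0)\to(V,p)$ given by
\[
\Phi(s,t)=B_tA_s\,p\quad,\qquad \Psi(s,t)=A_sB_t\,p
\]
have the same differential at $0$: it sends $\partial_{s_i}$ to $\xi_i(p)$ and
$\partial_{t_j}$ to $\eta_j(p)$. Hence both are locally invertible. Write
$\Phi^{-1}=(x,y')$ and $\Psi^{-1}=(x',y)$. Since $dy=dy'$ at $p$, the functions
$(x,y)$ are also coordinates centered at $p$. For $q$ near $p$ we have
\[
q=B_{y'(q)}A_{x(q)}\,p=A_{x'(q)}B_{y(q)}\,p\quad,
\]
so \eqref{eq:units} gives
\[
g=u(y',A_x\,p)\cdot g(A_x\,p)\quad,\qquad
h=v(x',B_y\,p)\cdot h(B_y\,p)\quad.
\]
Thus $g$ is a unit times a function of $x$, and $h$ is a unit times a function
of $y$. As $g$ and $h$ are nonzero and vanish at $p$, neither function is
constant, so $0<k<n$.
\end{proof}

The fields $\xi_i$, $\eta_j$ need not commute, and in general neither $\Phi$
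nor $\Psi$ separates the variables by itself.

\begin{example}
In $\Cbb^4$, with coordinates $(z_1,z_2,w_1,w_2)$, let $g=z_1(z_2-z_1w_1)$ and
$h=w_1(w_2-z_1w_1)$. We may take
\[
\xi_1=\partial_{z_1}+w_1\partial_{w_2}\,,\quad \xi_2=\partial_{z_2}\,,\quad
\eta_1=\partial_{w_1}+z_1\partial_{z_2}\,,\quad \eta_2=\partial_{w_2}\quad,
\]
since $\xi_ih=\eta_jg=0$. Then
\[
\Phi=(s_1,\,s_2+s_1t_1,\,t_1,\,t_2)\quad,\qquad
\Psi=(s_1,\,s_2,\,t_1,\,t_2+s_1t_1)\quad.
\]
In the first chart $g$ becomes $s_1s_2$, but $h$ becomes $t_1(t_2-s_1t_1)$. The
second chart has the opposite defect. The proof selects $x=(z_1,z_2-z_1w_1)$
from $\Phi^{-1}$ and $y=(w_1,w_2-z_1w_1)$ from $\Psi^{-1}$, and indeed
$g=x_1x_2$, $h=y_1y_2$.
\qede\end{example}

\begin{remark}
The argument uses neither reducedness nor codimension one. Let $g$ and $h$ be
columns of generators of any two nonzero proper ideals of $\cO$, and let
$\Theta_g$, $\Theta_h$ consist of the derivations preserving these ideals. For
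$\delta\in\Theta_g$ we have $\delta g=ag$ with $a$ a square matrix. Then
\eqref{eq:flow} holds with the exponential replaced by the fundamental matrix
of this linear system, which is holomorphic and invertible. With $u$ and $v$
read as invertible matrices, the proof is unchanged. So
Proposition~\ref{prop:flows} also characterizes splayed {\em subschemes,\/} as
defined in \cite{AF2}, \S2.1.
\qede\end{remark}

\subsection{}
Following \cite{AF}, define the {\em splayedness module\/} by
\[
\Spla_p(D_1,D_2)=\Theta/(\Theta_g+\Theta_h)\quad,
\]
and consider the homomorphism
\[
\varphi\colon \frac{J'_g}{(g)}\oplus\frac{J'_h}{(h)}\longrightarrow
\frac{\cO}{(gh)}\quad,\qquad (a,b)\mapsto ha+gb\quad.
\]
The next statement comprises Theorems~2.2 and~2.4, Proposition~2.5, and
Corollaries~2.6 and~2.7 of \cite{AF}.

\begin{theorem}[Aluffi--Faber]\label{thm:main}
The map $\varphi$ is injective, the diagonal induces a monomorphism
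\[
\iota\colon \Theta/\Theta_{gh}\hookrightarrow
\Theta/\Theta_g\oplus\Theta/\Theta_h\quad,
\]
and $\Spla_p(D_1,D_2)\cong (hJ'_g+gJ'_h)/J'_{gh}$. Moreover, the following are
equivalent:
\begin{enumerate}
\item[(i)] $D_1$ and $D_2$ are splayed at $p$;
\item[(ii)] $\Spla_p(D_1,D_2)=0$;
\item[(iii)] $\iota$ is an isomorphism;
\item[(iv)] $\varphi$ is an isomorphism onto $J'_{gh}/(gh)$;
\item[(v)] $J'_{gh}=hJ'_g+gJ'_h$, that is, $J_{gh}+(gh)=hJ_g+gJ_h+(gh)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $gh$ divides $ha+gb$, then $g$ divides $a$ and $h$ divides $b$, because $g$
and $h$ have no common factors. So $\varphi$ is injective. For any $f$, the map
$\delta\mapsto\delta f$ identifies $\Theta/\Theta_f$ with $J'_f/(f)$. Hence
$\varphi$ gives an isomorphism
\[
\mu\colon \frac{\Theta}{\Theta_g}\oplus\frac{\Theta}{\Theta_h}
\overset{\sim}\longrightarrow \frac{hJ'_g+gJ'_h}{(gh)}\quad,\qquad
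(\delta,\varepsilon)\mapsto h\,\delta g+g\,\varepsilon h\quad.
\]
Let $\Delta\colon\Theta\to\Theta/\Theta_g\oplus\Theta/\Theta_h$ be the diagonal
map. By the Leibniz rule, $\mu(\Delta\delta)$ is the class of $\delta(gh)$.
Therefore $\Delta$ has kernel $\Theta_{gh}$, and $\mu$ carries its image onto
$J'_{gh}/(gh)$. The cokernel of $\Delta$ is identified with
$\Theta/(\Theta_g+\Theta_h)$ by
$(\delta,\varepsilon)\mapsto\delta-\varepsilon$. This proves the first
assertions, and shows that each of (ii)--(v) says that $\Delta$ is onto.
Finally, (i) and (ii) are equivalent by Proposition~\ref{prop:flows}.
\end{proof}

\subsection{}
For logarithmic differentials we use the following consequence of unique
factorization.
\begin{itemize}
\item[$(*)$] {\em Let $f_1,\dots,f_m\in\cO$ have no common factor. If $\alpha$
is a meromorphic function or form and every $f_i\alpha$ is holomorphic, then
$\alpha$ is holomorphic.}
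\end{itemize}
Indeed, when a coefficient of $\alpha$ is written in lowest terms, its
denominator divides every $f_i$. Recall also that a reduced germ and its
partial derivatives have no common factor. Otherwise some prime factor of the
germ would divide all of its own partial derivatives, although one of them
vanishes to lower order at $p$.

The identity $d(gh)\wedge\omega=h\,dg\wedge\omega+dh\wedge g\omega$ shows that
$\Omega_g\subseteq\Omega_{gh}$, and likewise $\Omega_h\subseteq\Omega_{gh}$. By
$(*)$, $\Omega_g\cap\Omega_h=\Omega$. So the sequence
\begin{equation}\label{eq:forms}
0\longrightarrow\Omega\overset{\kappa}\longrightarrow\Omega_g\oplus\Omega_h
\overset{\sigma}\longrightarrow\Omega_{gh}
\end{equation}
is exact, where $\kappa(\omega)=(\omega,-\omega)$ and $\sigma$ is the sum. The
following is Theorem~2.12 of \cite{AF}.

\begin{theorem}[Aluffi--Faber]\label{thm:forms}
If $D_1$ and $D_2$ are splayed at $p$, then the monomorphism
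$(\Omega_g\oplus\Omega_h)/\Omega\hookrightarrow\Omega_{gh}$ induced by $\sigma$
is an isomorphism. The converse is true whenever
$\Ext^1_\cO(\Omega_{gh},\cO)=0$, and in particular when $\Omega_{gh}$ is free.
\end{theorem}

\begin{proof}
If the divisors are splayed, we may assume $g=g(x)$ and $h=h(y)$. As in
\cite{AF}, write $\omega\in\Omega_{gh}$ as $\alpha+\beta$, with
$\alpha=\sum a_i\,dx_i$ and $\beta=\sum b_j\,dy_j$. The functions $gha_i$ and
$ghb_j$ are holomorphic, and so is the coefficient
\[
hb_j\,\partial_{x_i}g-ga_i\,\partial_{y_j}h
\]
of $dx_i\wedge dy_j$ in $d(gh)\wedge\omega$. Multiplying this coefficient by
$g$, we see that $(g\,\partial_{y_j}h)\cdot ga_i$ is holomorphic for all $j$,
as is $h\cdot ga_i$. Since $h$ is reduced and prime to $g$, $(*)$ shows that
$g\alpha$ is holomorphic. Hence $g\,dg\wedge\alpha$ is holomorphic. So is
$h\,dg\wedge\alpha$, which is the part of $d(gh)\wedge\omega$ not involving
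$dy$. By $(*)$ again, $dg\wedge\alpha$ is holomorphic. Thus
$\alpha\in\Omega_g$. By symmetry $\beta\in\Omega_h$, so $\sigma$ is onto.

Conversely, assume that $\sigma$ is onto and that
$\Ext^1_\cO(\Omega_{gh},\cO)=0$. By \eqref{eq:forms}, every
$\delta\in\Theta=\Hom_\cO(\Omega,\cO)$ extends along $\kappa$ to
$\Omega_g\oplus\Omega_h$. That is, $\delta=\lambda|_\Omega-\lambda'|_\Omega$
for some homomorphisms $\lambda\colon\Omega_g\to\cO$ and
$\lambda'\colon\Omega_h\to\cO$. Since $dg/g\in\Omega_g$, the derivation
$\lambda|_\Omega$ sends $g$ to $\lambda(dg)=g\,\lambda(dg/g)\in(g)$. So
$\lambda|_\Omega\in\Theta_g$, and similarly $\lambda'|_\Omega\in\Theta_h$.
Therefore $\Theta=\Theta_g+\Theta_h$, and Proposition~\ref{prop:flows} applies.
\end{proof}

The hypothesis on $\Ext^1$ cannot be omitted; see \cite{AF}, Example~2.15.

\section{Sheaves and Chern classes}\label{sec:global}

Now let $V$ be a nonsingular complex projective variety, let $D_1$, $D_2$ be
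reduced divisors on $V$ without common components, and put $D=D_1\cup D_2$. The
divisors are {\em splayed\/} if they are splayed at all points of
$D_1\cap D_2$. Coherent sheaves on $V$ have Chern classes in the Chow ring, and
the total Chern class is multiplicative on short exact sequences (\cite{Fu},
\S15.1 and~B.8.3). Theorem~2.18 and Corollary~2.20 of \cite{AF} follow from the
local result, as they do there.

\begin{corol}[Aluffi--Faber]
The natural morphism
\[
\frac{\Der_V}{\Der_V(-\log D)}\longrightarrow
\frac{\Der_V}{\Der_V(-\log D_1)}\oplus\frac{\Der_V}{\Der_V(-\log D_2)}
\]
is injective, and it is an isomorphism precisely when $D_1$ and $D_2$ are
splayed. In that case
\[
c(\Der_V(-\log D))=
\frac{c(\Der_V(-\log D_1))\cdot c(\Der_V(-\log D_2))}{c(\Der_V)}\quad.
\]
\end{corol}

\begin{proof}
Analytification of coherent sheaves is exact and faithful, and reduced
subvarieties remain reduced (\cite{GAGA}). The sheaf $\Der_V(-\log D)$ is the
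kernel of $\Der_V\to\cO_D(D)$, and similarly for $D_1$ and $D_2$. So
injectivity and surjectivity may be checked on analytic stalks, where $gh$ is
still reduced. At a point of $D_1\cap D_2$ the morphism is the map $\iota$ of
Theorem~\ref{thm:main}. Near any other point one of the divisors is empty, and
the morphism is the identity. This proves the first statement. The formula
follows by taking Chern classes of both sides of the isomorphism.
\end{proof}

\begin{thebibliography}{LLR}

\bibitem[AF1]{AF}
P.~Aluffi and E.~Faber, {\em Splayed divisors and their Chern classes},
J. Lond. Math. Soc. (2) {\bf 88} (2013), 563--579.
Statement numbers refer to arXiv:1207.4202.

\bibitem[AF2]{AF2}
P.~Aluffi and E.~Faber, {\em Chern classes of splayed intersections},
Canad. J. Math. {\bf 67} (2015), 1201--1218.

\bibitem[Fa]{F}
E.~Faber, {\em Towards transversality of singular varieties: splayed divisors},
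Publ. Res. Inst. Math. Sci. {\bf 49} (2013), 393--412.
Statement numbers refer to the revised version of arXiv:1201.2186.

\bibitem[Fu]{Fu}
W.~Fulton, {\em Intersection theory}, Springer-Verlag, Berlin, 1984.

\bibitem[LLR]{LLR}
C.~Laurent-Gengoux, R.~Louis, and L.~Ryvkin,
{\em An invitation to singular foliations}, arXiv:2407.14932.

\bibitem[Ro]{R}
H.~Rossi, {\em Vector fields on analytic spaces},
Ann. of Math. (2) {\bf 78} (1963), 455--467.

\bibitem[Sa]{S}
K.~Saito, {\em Theory of logarithmic differential forms and logarithmic vector
fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980), 265--291.

\bibitem[Sch]{Sch}
J.~Sch\"urmann, {\em Chern classes and transversality for singular spaces},
arXiv:1510.01986.

\bibitem[Se]{GAGA}
J.-P.~Serre, {\em G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique},
Ann. Inst. Fourier {\bf 6} (1956), 1--42.

\end{thebibliography}

\end{document}
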